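# A necessary and sufficient criterion for single parameter scaling in one-dimensional layered systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Localization of acoustic or electromagnetic waves by identical slabs with random spacings is studied analytically, for arbitrary impedance contrast, frequency and disorder strength. We give one explicit number $\varepsilon$ and prove that single parameter scaling holds if and only if $\varepsilon\to0$. For small $\varepsilon$, the Lyapunov exponent $\gamma$, the variance and every higher cumulant are obtained with an error $O(\varepsilon\gamma)$, uniformly in all parameters. We also find the exact upper limit of the variance. For uniformly distributed spacings, the finite-size exponent of $N$ cells satisfies $N\,\mathrm{var}(\gamma_N)\le1.4392\ldots$, and this constant cannot be lowered.

## I. INTRODUCTION

Multiple scattering localizes sound and light in a random stack of layers, as it localizes electrons in a disordered wire [1]. The cumulants of the logarithm of the transmission then grow linearly with the length. Single parameter scaling (SPS) [2] asserts that one number, the Lyapunov exponent (LE), fixes them all: the variance per cell equals the LE, and the higher cumulants are negligible.

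Deych, Zaslavsky and Lisyansky [3] observed numerically that strong disorder restores SPS in the band gaps of an optical stack. Luan and Ye [4] computed three models and saw no such restoration at high impedance contrast. They concluded that SPS is generally inadequate there, in pass bands as well as in gaps.

A general criterion has been sought in several works. Deych, Lisyansky and Altshuler [5] extracted one from the Lloyd model. It had to be reinterpreted [6] after Schomerus and Titov [7] found a violation of SPS at the band center, and Texier later gave a counterexample [8]. Texier also derived the whole cumulant generating function of continuous models in the weak-disorder limit [9].

The closest rigorous results are perturbative. Schrader, Schulz-Baldes and Sedrakyan [10] proved that variance and LE agree to lowest order in a coupling constant, for a fixed nonresonant unperturbed system. Drabkin and Schulz-Baldes [11] computed both quantities for matrices close to the identity, which covers neighborhoods of band edges and anomalies. These theorems concern two cumulants along prescribed one-parameter families.

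Here we treat all cumulants on the whole parameter space of the layered system of Ref. [4]. We prove a condition for SPS that is both necessary and sufficient, and an optimal bound on the variance at every length. To our knowledge neither was previously available.

Section II sets up the models and the tools. Section III states the two theorems, applies them, and gives the proofs. Section IV comments on their scope.

## II. THEORY AND MODELS

At normal incidence the pressure of a monochromatic sound wave obeys

$$(p'/\rho)'=-k^2p/\rho, \tag{1}$$

where $\rho$ is the density and $k$ the local wave number. Light obeys the same equation, with the electric field for $p$ and the permeability for $\rho$.

The stack has $N$ identical slabs of thickness $a$, separated by spacers of thickness $b_j=\langle b\rangle(1+\Delta\xi_j)$. The $\xi_j$ are independent and have a fixed symmetric density on $[-1,1]$, bounded by $M$. Reference [4] uses the uniform law, for which $M=1/2$.

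For a real solution of (1), the amplitude $x=p-i\rho_bp'/(\rho k_b)$ is continuous. A transfer matrix in $SL(2,\mathbb R)$ acts on it as $x\mapsto\alpha x+\beta\bar x$, with $|\alpha|^2-|\beta|^2=1$, and has transmission $|\alpha|^{-2}$. A spacer gives the rotation $R(k_bb_j)$, where $R(t)x=e^{it}x$. If $Z$ is the impedance ratio, a slab gives

$$\alpha=\cos k_aa+\tfrac i2(Z+Z^{-1})\sin k_aa\equiv Ue^{i\delta},\qquad |\beta|=\tfrac12|Z-Z^{-1}|\,|\sin k_aa|\equiv u. \tag{2}$$

Thus $U^2=1+u^2$, and $u^2$ is the reflectance of one slab divided by its transmittance. Put $Dx=Ux+u\bar x$. Up to rotations at its ends, the stack has the transfer matrix

$$\Pi_N=g_N\cdots g_1,\qquad g_j=DR(\theta_j),\qquad\theta_j=\theta+w\xi_j, \tag{3}$$

with $\theta=\delta+k_b\langle b\rangle$ and $w=k_b\langle b\rangle\Delta$. We assume $u,w>0$ and define

$$\tau=U\cos\theta,\qquad\kappa=\sqrt{\max(1-\tau^2,0)},\qquad v=\min(w,1),\qquad\chi=\langle\cos2w\xi\rangle. \tag{4}$$

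The periodic stack has Bloch phase $K$ with $\cos K=\tau$. Hence $\kappa=|\sin K|$ in a pass band and $\kappa=0$ in a gap.

The three models of Ref. [4] are special cases.

- Model 1 is optical, with dielectric ratio 2. It has $u^2=\frac18\sin^2k_aa$.
- Model 2 is optical, with dielectric ratio 20. It has $u^2\approx4.51\sin^2k_aa$.
- Model 3 consists of thin air blocks in water. In its lowest bands and gaps $u\approx0.75\,k_b\langle b\rangle$.

Let $T_N$ be the transmission of the stack and $\gamma_N=-(2N)^{-1}\ln T_N$. The cumulants per cell are

$$c_n=\lim_{N\to\infty}N^{-1}\times(n\text{th cumulant of }N\gamma_N). \tag{5}$$

The LE is $\gamma=c_1$, and $c_2=\lim N\,\mathrm{var}(\gamma_N)$. SPS is an asymptotic property. Following Refs. [7,9], we say that it holds along a sequence of parameters $(u,\theta,w)$ if

$$c_2/\gamma\to1,\qquad c_n/\gamma\to0\quad\text{for each }n\ge3. \tag{6}$$

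A matrix $G$ acts on the closed unit disc by $G\cdot z=(\alpha z+\beta)/(\bar\beta z+\bar\alpha)$, with multiplier $j(G,z)=|\bar\beta z+\bar\alpha|$. Then $j(G,x/\bar x)=|Gx|$ for $|x|=1$, and $j(\Pi_N,0)=T_N^{-1/2}$. For random $G$ we write $G^{(N)}$ for a product of $N$ independent copies, and set

$$P_qf(z)=\langle j(G,z)^qf(G\cdot z)\rangle. \tag{7}$$

The following lemma is Le Page's argument [12] with the dependence of the constants recorded.

**Lemma 1.** *Suppose that $0<\nu\le1/2$ and*

$$\langle\|G\|^3\rangle\le C_1,\qquad\sup_{|x|=1}\langle|Gx|^{-2\nu}\rangle\le\vartheta<1. \tag{8}$$

*There are $q_0,C>0$, depending only on $\nu,C_1,\vartheta$, and a function $L$ analytic for $|q|\le q_0$, with $L(0)=0$ and $|L|\le1$, such that the following holds. On the $\nu$-Hölder functions of the disc, or of the circle, the operators $e^{-NL(q)}P_q^N$ have norm at most $C$ and converge to a rank-one projection $Q_q$, analytic in $q$. Moreover,*

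$$|e^{-NL(q)}P_q^N1-1|\le\tfrac12\quad\text{for all }N. \tag{9}$$

*Proof.* We have $|G\cdot z-G\cdot z'|=|z-z'|/[j(G,z)j(G,z')]$. The function $\langle j^{-2\nu}\rangle$ is subharmonic, so it is at most $\vartheta$ on the disc. By the Schwarz inequality, $P_0$ contracts the Hölder seminorm by the factor $\vartheta$. Hence $P_0^N$ converges at rate $\vartheta^N$ to a projection onto the constants.

Next, $|\ln j|\le\ln\|G\|$, and both $\ln j$ and $G\cdot z$ have Lipschitz constant at most $\|G\|^2$. So $P_q$ is analytic for $|q|<1$, with norm $O(C_1)$. Analytic perturbation theory of a simple isolated eigenvalue gives all claims except (9). The function in (9) is analytic, bounded uniformly in $N$, and zero at $q=0$. Decreasing $q_0$ gives (9). ∎

By a *block* we mean $G=\pm H\Pi_nH^{-1}$ with $H$ nonrandom. If a block satisfies (8), then

$$c_m=L^{(m)}(0)/n. \tag{10}$$

Indeed, for $N=nN'+l$ with $0\le l<n$, we have $\langle T_N^{-q/2}\rangle=(P_q^{N'}f_{l,q})(H\cdot0)$. Here $f_{l,q}$ is a Hölder function, analytic in $q$, with $f_{l,0}=1$. Therefore $\ln\langle T_N^{-q/2}\rangle=N'L(q)+O(1)$ on a complex neighborhood of $q=0$.

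Suppose $\|G\|$ has all moments. Expansion in small $\nu$ shows that $G^{(N)}$ satisfies (8) whenever

$$\inf_{|x|=1}\langle\ln|G^{(N)}x|\rangle>0. \tag{11}$$

Call such a $G$ *generic* if its support generates $SL(2,\mathbb R)$ as a closed group. This implies strong irreducibility and proximality, so two published results apply.

- (F1) $N^{-1}\langle\ln|G^{(N)}x|\rangle$ tends to a positive limit, uniformly in $|x|=1$ (Furstenberg; see Ref. [12], Part A, Chap. III).
- (F2) $\lim N^{-1}\ln\langle\|G^{(N)}\|^q\rangle$ is real analytic for $q>0$ (Ref. [13], Theorem A).

The matrix $DR(t)$ is generic whenever $u>0$ and $t$ has a density, because the group then contains all rotations and $D$. Hence all $c_n$ exist and $\gamma>0$.

## III. ANALYTICAL RESULTS

The quantity that controls SPS is

$$\boxed{\;\varepsilon=\frac{u^2v^2}{(\kappa^2+v^4)\,(\kappa|\tau|+v^2)}\;} \tag{12}$$

and the LE in the scaling regime is

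$$\gamma_0=\frac{u^2(1-\chi^2)}{2\,[(1-\chi)^2+4\chi\kappa^2]}. \tag{13}$$

**Theorem 1.** *(a) There are $\varepsilon_0,C>0$, depending only on the law of $\xi$, such that $\varepsilon\le\varepsilon_0$ implies*

$$|\gamma/\gamma_0-1|\le C\varepsilon,\qquad|c_2/\gamma-1|\le C\varepsilon,\qquad|c_n|/\gamma\le n!\,C^n\varepsilon\quad(n\ge3). \tag{14}$$

*(b) SPS holds along a sequence of parameters if and only if $\varepsilon\to0$ along it.*

**Theorem 2.** *Let $V(w)=\sup_t\mathrm{var}\,\ln|\cos(t+w\xi)|$, and let $x_0>0$ solve $x_0\tanh x_0=1$. For all $u,\theta,w$ and $N$,*

$$N\,\mathrm{var}(\gamma_N)\le V(w)\le2Mx_0^2,\qquad\gamma\ge\ln\frac{Uv}{\pi eM}. \tag{15}$$

*As $u\to\infty$ at fixed $\theta$ and $w$,*

$$\gamma-\ln2u\to\langle\ln|\cos(\theta+w\xi)|\rangle,\qquad c_2\to\mathrm{var}\,\ln|\cos(\theta+w\xi)|. \tag{16}$$

*Thus $\sup_{u,\theta}c_2=V(w)$. For the uniform law, $\sup_{u,\theta,w}c_2=x_0^2=1.4392\ldots$*

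These theorems answer the questions raised in Refs. [3,4].

- **Gaps.** Here $\varepsilon=u^2/v^4$. Disorder restores SPS precisely when $u\ll1$ and $w\gg\sqrt u$. This locates the threshold seen in Ref. [3] and shows that strong scatterers have none.
- **Strong disorder.** For $w\ge1$ we have $u^2/3\le\varepsilon\le u^2$. What matters is the reflectance of one slab, which depends on its thickness as well as on the contrast. Model 1 has $\varepsilon\le1/8$, whereas $\varepsilon$ is typically of order one or larger in Models 2 and 3. This matches the trend found in Ref. [4].
- **Pass bands.** For $w^2\ll\kappa|\tau|$ we have $\varepsilon\simeq u^2w^2/|\sin^3K\cos K|$. Sufficiently weak disorder therefore gives SPS at *any* contrast, which qualifies the conclusion of Ref. [4]. The exception is the band center $\tau=0$, where $\varepsilon\ge u^2/2$ for every $w$.
- **Very strong scatterers.** By (15), $c_2/\gamma=O(1/\ln(uv))$ as $uv\to\infty$, at every frequency.

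The error $O(\varepsilon)$ in (14) cannot be replaced by $o(\varepsilon)$. For the uniform law with $w=\pi/2$, one has the classical random-phase model [2,14]. There $\gamma=\ln U$ and $c_2=\frac12\sum_{n\ge1}(u/U)^{2n}/n^2$, so $c_2/\gamma=1-u^2/4+O(u^4)$. Formula (13) joins the known weak-reflection [10] and weak-disorder [15] expressions for the LE.

We now give the proofs. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on the law of $\xi$ unless stated otherwise.

### Proof of Theorem 2

Put $F_N=N\gamma_N=\ln|\alpha(\Pi_N)|$. It does not depend on $\xi_1$. For $2\le j\le N$, write $\Pi_N=\Pi'R(\theta_j)\Pi''$. Then

$$F_N=\ln|\alpha'\alpha''|+\ln|1+z_je^{-2i\theta_j}|,\qquad z_j=\frac{\beta'\,\overline{\beta''}}{\alpha'\alpha''}, \tag{17}$$

where $|z_j|<1$ and the primed quantities are independent of $\xi_j$. Let $\mathrm{var}_j$ denote the variance in $\xi_j$ alone. Orthogonal projection and the Efron–Stein inequality [16] give

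$$\sum_j\mathrm{var}\,\langle F_N|\xi_j\rangle\le\mathrm{var}\,F_N\le\sum_j\langle\mathrm{var}_jF_N\rangle. \tag{18}$$

The last term of (17) is harmonic in $z_j$. By Poisson's formula it is an average over $t$ of the functions $\ln|2\cos(t+w\xi_j)|$. Since variance is convex, $\mathrm{var}_jF_N\le V(w)$. This proves the first inequality in (15).

The density of $t+w\xi$ modulo $\pi$ is at most $2M/v$. Hence $\mathrm{Prob}(|2\cos(t+w\xi)|\le s)\le\pi Ms/v$, and so $\langle\ln|2\cos(t+w\xi)|\rangle\ge\ln[v/(\pi eM)]$. For $j=N$, the first term of (17) is $\ln U+F_{N-1}$. Poisson's formula now gives the bound on $\gamma$.

To prove (16), put $r=u/U$. Each of $\beta'/\alpha'$ and $\beta''/\overline{\alpha''}$ has the form $D\cdot z$. Here $z$ is either zero or $e^{\mp2i\theta_{j\pm1}}$ times an independent point of the disc. Since

$$|1-D\cdot z|\le\frac{2(1-r)}{|1+rz|}$$

and the phases have a bounded density, $z_j\to1$ in probability as $u\to\infty$, uniformly in $j$ and $N$. The Fourier series of the logarithm shows that $z\mapsto\ln|1+ze^{-2i\theta_j}|$ is continuous from the closed disc into $L^2$. Hence every term with $j\ge2$ on either side of (18) tends uniformly to $\mathrm{var}\,\ln|\cos\theta_j|$. The mean increment $\langle F_N-F_{N-1}\rangle-\ln U$ converges in the same way. This proves (16).

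It remains to find the constant. Let $t$ be uniform on an interval $I$, and let $\varrho$ be its distance to the nearest zero of the cosine. Then $\ln|\cos t|=\ln\sin\varrho$ is a 1-Lipschitz function of $\ln\varrho$. Consequently

$$\mathrm{var}\,\ln|\cos t|\le\mathrm{var}\,Y,\qquad Y=\ln(\varrho_{\max}/\varrho).$$

Almost every value of $\varrho$ has between $2m$ and $2m+2$ preimages in $I$, where $m=\lfloor|I|/\pi\rfloor$. On its range $[0,Y_{\max}]$, the density of $Y$ is therefore proportional to $e^{-Y}$ times a weight between 1 and 2.

We claim that $\langle Y(Y-2x_0)\rangle\le0$. This is clear if $Y_{\max}\le2x_0$. Otherwise the unnormalized average is at most

$$\Big(\int_0^\infty+\int_{2x_0}^\infty\Big)Y(Y-2x_0)e^{-Y}dY=2-2x_0+(2+2x_0)e^{-2x_0}=0.$$

Thus $\mathrm{var}\,Y\le\langle(Y-x_0)^2\rangle\le x_0^2$. A density bounded by $M$ increases a variance by at most the factor $2M$ relative to the uniform law, which completes (15).

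For $I=\pi/2+[-se^{-2x_0},s]$ with small $s$, the weight is 1 below $Y=2x_0$ and 2 above it. Then $\langle Y\rangle=x_0$ and $\mathrm{var}\,Y=x_0^2$. Letting $s\to0$ shows that the constant is optimal. ∎

### Proof of Theorem 1(a)

We first change to a basis in which one cell reflects weakly. The basis is fixed self-consistently, in the spirit of effective-medium theory. We then remove the phase correlations by counterterms, an idea used for the first two cumulants in Ref. [10].

*Step 1: the basis.* Put $E=e^{2iw\xi}$. The assumptions on $\xi$ give

$$1-\chi\asymp v^2,\quad1+\chi\asymp1,\quad E-\chi=O(v),\quad\mathrm{Re}\,E-\chi=O(v^2),\quad\langle(E-\chi)^3\rangle=O(v^4). \tag{19}$$

Let $\mu=\chi e^{-2i\theta}$. Since $|\mu|<1$, the map $z\mapsto\mu\,(D^{-1}\cdot z)$ has a fixed point $\zeta$ in the open disc. Define

$$\eta=D^{-1}\cdot\zeta,\quad\lambda=U+u\eta,\quad\varphi=\theta-\arg\lambda,\quad d=1-|\zeta|^2,\quad B^2=\frac{(1-\chi^2)|\eta|^2}{d^2}.$$

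Then $\zeta=\mu\eta$, $\lambda\zeta=U\eta+u$ and $|\lambda|^2d=1-|\eta|^2$. It follows that

$$1-|\lambda|^2=dB^2,\qquad1-\chi^2|\lambda|^2=(1-\chi^2)/d. \tag{20}$$

Taking the modulus of the identity $\eta(\lambda\mu-\bar\lambda)=u(1-|\eta|^2)$ gives

$$B^2=\frac{u^2|\lambda|^2(1-\chi^2)}{(1-\chi)^2+4\chi\sin^2\varphi}. \tag{21}$$

Eliminating $\eta$ gives $\mu\lambda+\lambda^{-1}=U(1+\mu)$. We multiply by $e^{i\theta}$ and take real parts, obtaining

$$\tau=\cos\varphi\left[1+\frac{(1-|\lambda|)(1-\chi|\lambda|)}{(1+\chi)|\lambda|}\right]. \tag{22}$$

The bracket is at least 1, so $\sin^2\varphi\ge\kappa^2$. The denominator of (21) equals $(1-\chi)^2\cos^2\varphi+(1+\chi)^2\sin^2\varphi\asymp v^4+\sin^2\varphi$. Therefore

$$B^2\lesssim\varepsilon\,(\kappa|\tau|+v^2)\lesssim\varepsilon. \tag{23}$$

From now on $\varepsilon$ is small. By (20), $|\lambda|^2=1+O(\varepsilon)$ and the bracket in (22) is $1+O(B^2v^2)$. Hence

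$$0\le\sin^2\varphi-\kappa^2\lesssim B^2v^2\lesssim\varepsilon(\kappa^2+v^4).$$

Substitution in (21) yields

$$B^2=2\gamma_0\,[1+O(\varepsilon)]. \tag{24}$$

*Step 2: one cell in this basis.* Conjugate $g$ by the map $z\mapsto(z-\zeta)/(1-\bar\zeta z)$. The result has the form

$$\tilde g\cdot z=e^{i\psi}\frac{z-y}{1-\bar yz}.$$

The value and the derivative of $\tilde g^{-1}$ at $0$ give

$$y=\frac{y_0}{1-\bar\zeta y_0},\qquad y_0=\frac{e^{-2i\theta}\eta(\bar E-\chi)}d,\qquad\psi=2\varphi+\Phi,\qquad e^{i\Phi}=\frac{E-t}{1-tE}, \tag{25}$$

where $t=\chi|\eta|^2$ and $1-t\bar E=d(1-\bar\zeta y_0)$.

Put $s=v/d$, so that $B\asymp|\eta|s$. Either $|\eta|\le1/2$ and $d\ge3/4$, or $s\asymp B$. In both cases $v+B\lesssim s\lesssim1$.

By (19), $|y_0|\lesssim B$, $\langle y_0\rangle=0$, $\langle|y_0|^2\rangle=B^2$, $\langle y_0^3\rangle=O(B^3v)$ and $\mathrm{Re}\,\bar\zeta y_0=O(B^2)$. Since $|\zeta|\lesssim B/s$, we get

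$$|y|\lesssim B,\quad\langle|y|^2\rangle=B^2+O(B^4),\quad\langle y\rangle=O(B^3/s),\quad\langle y^3\rangle=O(B^3s). \tag{26}$$

For $|\xi|\le1$ we have $|1-tE|\asymp d$. In particular $1-t\asymp d$, while $1+t\asymp1$. The function $\Phi(\xi)$ is odd, and

$$\Phi'(\xi)=\frac{2w(1-t^2)}{|1-tE|^2}\asymp\frac wd.$$

Consequently $e^{i\Phi}=1+O(s)$, and the density of $\Phi$ modulo $2\pi$ is $O(1/s)$. For $1\le|n|\le3$ this gives $1-|\langle\cos n\Phi\rangle|\gtrsim s^2$ and $1+\langle\cos n\Phi\rangle\gtrsim1$. The numbers $m_n=\langle e^{in\psi}\rangle=e^{2in\varphi}\langle\cos n\Phi\rangle$ thus satisfy $|1-m_n|\gtrsim s^2+|\sin n\varphi|$. In particular,

$$|1-m_{\pm1}|,\ |1-m_{\pm2}|\gtrsim\Gamma\equiv s^2+|\sin2\varphi|,\qquad|1-m_{\pm3}|\gtrsim s^2. \tag{27}$$

By (22), $\Gamma\gtrsim v^2+\kappa|\tau|$. With (23), the ratio $\varepsilon'=B^2/\Gamma$ therefore obeys

$$B^2\lesssim\varepsilon'\lesssim\min(\varepsilon,B^2/s^2).$$

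*Step 3: an approximate eigenfunction.* Let $P_q$ be the operator (7) for $\tilde g$ on the circle, with complex $|q|\le3$. Then

$$P_qz^n=z^n\big\langle e^{in\psi}(1-y\bar z)^{q/2+n}(1-\bar yz)^{q/2-n}(1-|y|^2)^{-q/2}\big\rangle.$$

We expand in $y$ and use (26). With $\ell=B^2q(q+2)/4$, and with remainders measured in the $C^1$ norm,

$$P_q1=1+\ell+\sum_{1\le|n|\le3}e_nz^n+O(B^4),$$

$$P_qz^n=m_nz^n+O(Bs)\,z^{n-1}+O(Bs)\,z^{n+1}+O(B^2),\qquad1\le|n|\le3.$$

The coefficients are constants, with $e_{\pm1}=O(B^3/s)$, $e_{\pm2}=O(B^2)$ and $e_{\pm3}=O(B^3s)$.

We seek $\Psi=1+\sum_{1\le|n|\le3}\Psi_nz^n$. The choice $\Psi_{\pm2}=e_{\pm2}/(1-m_{\pm2})=O(\varepsilon')$ cancels the second harmonics. After this choice, the first harmonics have coefficients $O(B^3/s)$ and the third have coefficients $O(\varepsilon'Bs)$. By (27) they are cancelled by

$$\Psi_{\pm1},\ \Psi_{\pm3}=O(\varepsilon'B/s).$$

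These last terms feed only $O(\varepsilon'B^2)$ into their neighbors. Altogether,

$$\|\Psi-1\|_{C^1}\lesssim\varepsilon,\qquad\|(P_q-1-\ell)\Psi\|_{C^1}\lesssim\varepsilon B^2. \tag{28}$$

*Step 4: the cumulants.* For real $q$, the function $\Psi$ is real and lies in $[1/2,3/2]$, and $P_q$ preserves positivity. At $q=-1$ we have $\ell=-B^2/4$, so (28) gives $P_{-1}^n1\le3e^{-nB^2/8}$. At $q=3$ it gives $P_3^n1\le3e^{4nB^2}$.

Take $n=\lceil16/B^2\rceil$. The block $\tilde g^{(n)}$ then satisfies (8) with $\nu=\vartheta=1/2$ and a fixed $C_1$. Lemma 1 applies to it with constants independent of $u,\theta,w$.

The one-cell operator $P_q$ commutes with the rank-one projection $Q_q$. By continuity from $q=0$, we have $Q_qP_q=e^{L(q)/n}Q_q$. By (9) and (28), $|Q_q\Psi|\ge1/4$. Applying $Q_q$ to the second estimate in (28) gives $e^{L/n}=1+\ell+O(\varepsilon B^2)$. With (24),

$$L(q)/n=\gamma_0\,[\,q+q^2/2+O(\varepsilon)\,],\qquad|q|\le q_0.$$

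Cauchy's estimates and (10) prove (14). ∎

### Proof of Theorem 1(b)

Sufficiency follows from (a). For necessity, suppose that (6) holds along a sequence on which $\varepsilon$ is bounded below. We pass to subsequences freely, and constants may now depend on the sequence. Since $\varepsilon\le u^2/(\kappa^2+v^4)$,

$$\kappa+v^2\lesssim u. \tag{29}$$

We shall extract a limiting random matrix and show that it violates the next lemma.

**Lemma 2.** *Assume (6). Suppose that blocks $G_i$ converge in law to $G$, with every moment of $\|G_i\|$ bounded, and that $G$ satisfies (11) for some $N$. Then there is $\gamma_G>0$ such that, for small real $q$ and every $x\ne0$,*

$$L_G(q)\equiv\lim_{N\to\infty}N^{-1}\ln\langle|G^{(N)}x|^q\rangle=\gamma_G\,(q+q^2/2). \tag{30}$$

*If $G$ is generic, (30) holds for all $q>0$, with $\|G^{(N)}\|$ in place of $|G^{(N)}x|$.*

*Proof.* After lengthening the blocks by a fixed factor, $G$ and all late $G_i$ satisfy (8) with common constants. By (9), for small real $q$,

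$$|NL_i(q)-\ln\langle|G_i^{(N)}x|^q\rangle|\le\ln2\qquad(|x|=1),$$

and likewise for $G$. Letting $i\to\infty$ and then $N\to\infty$ gives $L_i\to L_G$. By Vitali's theorem all derivatives at $0$ converge. Now (11) gives $L_G'(0)>0$, and (6) and (10) give (30). Fact (F2) extends the identity to all $q>0$. ∎

In particular, the limit cannot be both generic and bounded, since then $L_G(q)=O(q)$.

*Reduction to weak disorder.* Theorem 2 bounds $c_2$. By (6) it also bounds $\gamma$, and hence $Uv$. If $w$ stays away from zero, (29) gives $u\asymp1$. A single cell then converges to $DR(t)$ with $u>0$, where $t$ has a bounded density modulo $2\pi$. This limit is generic and bounded, which is impossible. So $w\to0$, and $Uw$ is bounded.

The parameter $\tau$ is bounded too. In real coordinates $D=\mathrm{diag}(\Lambda,\Lambda^{-1})$, with $\Lambda=U+u$. Let a cell act on $(1,t)$ with $|t|\le1/\Lambda$. The first component of the image is at least $|\tau|-Uw-1$ in modulus, and the second is at most $2/\Lambda$. If $|\tau|\ge Uw+3$, this cone is invariant and $\gamma\ge\ln(|\tau|-Uw-1)$.

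*Normal form.* Put

$$\sigma=U\sin\theta,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad S=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

The law of $T_N$ is unchanged by $\theta\to-\theta$ and by $\theta\to\theta+\pi$, so we take $\tau,\sigma\ge0$. A rotation conjugates the cell to $(\tau+\sigma J+uS)e^{\xi wJ}$.

Let $A=\sigma+u$ and $W=wA$. From $\sigma^2=1-\tau^2+u^2$ and (29), we have $A\asymp u$, and $W$ is bounded. For any $h>0$, a diagonal conjugation brings the cell to the form $g_0e^{\xi X}$, with

$$g_0=\begin{pmatrix}\tau&(\tau^2-1)/h\\h&\tau\end{pmatrix},\qquad X=\frac Wh\begin{pmatrix}0&-1\\h^2/A^2&0\end{pmatrix}. \tag{31}$$

If $\lim W>0$, then $A\to\infty$, and we take $h=1$. The limiting group contains all upper unipotent matrices and a matrix that is not upper triangular. The limit is again generic and bounded. So $W\to0$.

Three cases remain. The first two use the band-center and band-edge scalings of Refs. [17,18], together with the following standard facts [19].

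Consider $n$ independent, identically distributed factors $1+O(n^{-1/2})$ with mean $1+O(1/n)$. A Taylor expansion shows that their product has bounded moments. If the rescaled means and covariances converge, the product converges in law to the corresponding diffusion at time one. In writing generators, we identify a matrix $X$ with the derivative along $x\mapsto e^{tX}x$. For the generator $Y+\sum_iX_i^2$, the support theorem places $e^{(1-s)Y}e^{tX_i}e^{sY}$ in the support at time one, for all real $t$ and $0\le s\le1$.

*Case 1: $\lim\tau<1$ (band center).* Here $\kappa\asymp1$, and the lower bound on $\varepsilon$ forces $\tau=O(W^2)$. Take $h=\kappa$. Then $g_0=JR(t)$ with $t=O(W^2)$, and $X=(w/\kappa)(\sigma J-uS)$.

Conjugation by $J$ reverses the sign of $S$. Thus a pair of cells is close to $-1$, and the mixed terms in its covariance cancel. A block of $\lceil1/(\langle\xi^2\rangle u^2w^2)\rceil$ pairs converges to the diffusion with generator

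$$\mathcal A=S^2+c^2J^2+\omega J,\qquad c=\lim\sigma/u\in[1,\infty),$$

for some finite $\omega$. Its group contains $e^{tJ}$ and $e^{tS}$ for all $t$, so it is generic.

Since $\mathcal A|x|^2=4|x|^2$, we have $L_G(2)=4$, and Lemma 2 requires $L_G(q)=q+q^2/2$. Now take $f=x_1^q+x_2^q$ in the eigenbasis of $S$, with $q$ even. Then

$$S^2f=q^2f,\qquad J^2f\ge-qf,\qquad|Jf|\le qf.$$

Hence $L_G(q)\ge q^2-(c^2+|\omega|)q$, a contradiction for large $q$.

In the other two cases $\lim\tau\ge1$. Take

$$h=\max(|\tau^2-1|^{1/2},W^{2/3}),\qquad\Omega=W^2/h^3\le1.$$

We have $|\tau^2-1|\le A^2$, and $W^2\lesssim A^3$ by (29). Therefore $h\lesssim A$.

*Case 2: $\lim\Omega>0$ (band edge).* Now $h\to0$. A block of $\lceil1/h\rceil$ cells converges to the diffusion with generator $Y+cX_0^2$, where $c>0$ and

$$Y=\begin{pmatrix}0&y_1\\1&0\end{pmatrix},\quad X_0=\begin{pmatrix}0&-1\\y_2&0\end{pmatrix},\quad y_1=\lim\frac{\tau^2-1}{h^2},\quad y_2=\lim\frac{h^2}{A^2}.$$

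By the support theorem, the Lie algebra of its group contains $X_0$, $[Y,X_0]$ and $[Y,[Y,X_0]]$. Here

$$[Y,X_0]=(1+y_1y_2)\,\mathrm{diag}(1,-1),\qquad1+y_1y_2=\lim2u/A>0.$$

The matrix $X_0$ has a nonzero upper entry, and the double commutator has a nonzero lower entry. These three matrices generate the whole Lie algebra, so the limit is generic.

Since $y_2\ge0$, a diagonal conjugation makes the symmetric part of $X_0$ smaller than any given $s>0$. In that basis,

$$(Y+cX_0^2)|x|^q\le(cs^2q^2+C_sq)|x|^q.$$

Thus $L_G(q)=o(q^2)$ as $q\to\infty$, contradicting Lemma 2. (For the white-noise potential the growth is known to be $q^{4/3}$; see Ref. [9].)

*Case 3: $\Omega\to0$ (gap).* Here $h^2=|\tau^2-1|$ eventually. If $\tau<1$ along a subsequence, then $\varepsilon\lesssim\Omega\to0$, which is excluded. So $g_0=e^{\Theta S}$ with $\sinh\Theta=h$. In the eigenbasis of $S$,

$$g_0=\mathrm{diag}(e^\Theta,e^{-\Theta}),\qquad X=\frac wh\begin{pmatrix}-\sigma&-u\\u&\sigma\end{pmatrix}=o(\sqrt\Theta).$$

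As in Ref. [11], we magnify the neighborhood of the repelling direction. A diagonal conjugation makes the upper right entry of $X$ equal to $-\sqrt\Theta$, while the other entries remain $o(\sqrt\Theta)$. A block of $\lceil1/\Theta\rceil$ cells then converges to

$$G=\begin{pmatrix}e^t&e^t\Xi\\0&e^{-t}\end{pmatrix},$$

with a nonrandom $t\ge1$. The variable $\Xi$ is a nondegenerate centered Gaussian if $\Theta\to0$. Otherwise it is a nonzero finite linear combination of the $\xi_j$.

The first component of $G^{(N)}x$ is $e^{Nt}(x_1+\Sigma_Nx_2)$, where $\Sigma_N=\sum_{j=1}^Ne^{-2(j-1)t}\Xi_j$. The density and the second moment of $\Sigma_N$ are bounded uniformly in $N$. For $|x|=1$ and $s\le1/4$, the density bound and Chebyshev's inequality give

$$\mathrm{Prob}(|x_1+\Sigma_Nx_2|\le s)\lesssim\min(s/|x_2|,\,x_2^2)\le s^{2/3}.$$

Therefore $\langle\ln|G^{(N)}x|\rangle\ge Nt-O(1)$, and (11) holds for large $N$. But $x=(1,0)$ gives $L_G(q)=tq$, which contradicts (30).

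Every case leads to a contradiction, so (6) implies $\varepsilon\to0$. ∎

## IV. CONCLUDING REMARKS

For identical slabs with independent random spacings, SPS holds exactly when the number (12) tends to zero. In that regime $u^2v^2/(\kappa^2+v^4)$ is of the order of the LE, and $\kappa|\tau|+v^2$ measures how fast the two lowest harmonics of the phase average out. The criterion is thus a precise form of the phase-randomization idea of Ref. [2]. At the opposite extreme, the LE grows logarithmically with the contrast while the variance stays below a sharp constant.

The constants in (14) have not been evaluated, so for a particular stack Theorem 1 gives the order of the deviation and not its numerical size. The necessity statement concerns the full property (6). It does not exclude accidental equality of $c_2$ and $\gamma$ when $\varepsilon$ is not small. Correlated spacings and heavy-tailed disorder lie outside our assumptions.
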